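\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\textbf{BOX-COUNTING FLUCTUATIONS AND TRIPLE POINTS\\ OF SYMMETRIC L\'EVY PROCESSES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract} We determine when the box-count of the range of a symmetric L\'evy process in $\R^d$ has Gaussian fluctuations. Let $V(t,\delta)$ be the number of cells of a grid of side $\delta$ visited by time $t$, averaged over translations of the grid. This is the normalised volume of the L\'evy sausage. We prove that $V(t,\delta)$ satisfies a central limit theorem (CLT) as $\delta\to0$ if and only if the path has no triple points. Symmetry is the only assumption.

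We also find the order of the variance for every such process, and prove a Berry--Esseen bound whose constant depends only on $d$. Under a weak scaling condition, we show that the absence of triple points also gives a CLT for the minimal number $N(t,\delta)$ of boxes which cover the range.

\section{Introduction \& Background}

Let $X$ be a L\'evy process in $\R^d$, write $X[a,a']=\{X_s:a\le s\le a'\}$, and let $K=(-\frac12,\frac12)^d$. We study two ways of counting the boxes occupied by the range. The first is the least number $N(t,\delta)$ of closed axis-parallel cubes of side $\delta$ which cover $X[0,t]$. The second is
\[
V(t,\delta):=\delta^{-d}\,\big|X[0,t]+\delta K\big|,
\]
where $|\cdot|$ is Lebesgue measure. By Fubini's theorem, $V(t,\delta)$ is the number of cells of a grid of side $\delta$ which meet the range, averaged over the position of the grid. Our main result is that, for symmetric $X$, the fluctuations of $V(t,\delta)$ are asymptotically Gaussian precisely when the path has no triple points.

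For subordinators, Savov \cite{s14} proved a strong law for $N(t,\delta)$, and Barker \cite{b19} proved a CLT under a growth condition on the L\'evy measure. Barker also introduced a second count $L(t,\delta)$, obtained by truncating the jumps at $\delta$, and proved a CLT for it whenever the L\'evy measure is infinite. The gaps in the range of a subordinator are its jumps, so in that case $V(t,\delta)=1+L(t,\delta)$. Thus $V$ extends Barker's scheme to all L\'evy processes.

These results rest on monotonicity, which makes $N$ a renewal process and $L$ a subordinator. Once the path can return to old boxes, the CLT may fail. Le Gall \cite{lg88} showed that the volume of the Wiener sausage has Gaussian fluctuations for $d\ge3$ and non-Gaussian fluctuations for $d=2$. Rosen \cite{r92} obtained expansions for planar stable sausages in terms of self-intersections. Cygan, Sandri\'c and \v{S}ebek \cite{css} proved the CLT for rotationally invariant $\alpha$-stable sausages with $\alpha<2d/3$. For the range of a lattice walk, Jain and Pruitt \cite{jp71} proved the CLT in dimensions $d\ge3$, and Le Gall and Rosen \cite{lgr} found the threshold $\alpha=2d/3$ for walks attracted to a stable law. See \cite{bi} for recent work on planar walks.

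The known descriptions of the threshold use scaling or regular variation. A general L\'evy process has neither. Its transition laws may be singular, and it may behave differently in different directions and at different scales. The main difficulty is to bound the variance from below in this generality, sharply enough to see critical cases in which many scales contribute.

We now fix terminology. Throughout, $X$ is symmetric and not identically zero, so that $\E[e^{i\xi\cdot X_s}]=e^{-s\psi(\xi)}$ with
\[
\psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int(1-\cos\xi\cdot x)\,\Pi(dx).
\]
Here $Q$ is the Gaussian covariance and $\Pi$ is the L\'evy measure; see \cite{sato}. Box-counts do not distinguish a set from its closure, so we say that $x$ is visited at time $s$ if $x\in\{X_{s-},X_s\}$. A \emph{triple point} is a point visited at three distinct times. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants.

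Section \ref{main} states the results. Section \ref{proofV} proves those on $V(t,\delta)$, and Section \ref{proofN} proves the CLT for $N(t,\delta)$. Section \ref{ext} treats large times, and gives explicit forms of the criterion.

\section{Main Results}\label{main}

\subsection{A Central Limit Theorem for $V(t,\delta)$}

\begin{theorem}\label{clt}
For every symmetric L\'evy process in $\R^d$, the following are equivalent.
\begin{itemize}
\item[(i)] Almost surely, $X$ has no triple points.
\item[(ii)] For every $t>0$, as $\delta\to0$,
\[
\frac{V(t,\delta)-\E[V(t,\delta)]}{\Var(V(t,\delta))^{1/2}}\overset{d}\to\mathcal N(0,1).
\]
\item[(iii)] For some $t>0$, and some deterministic centring and scaling, $V(t,\delta)$ converges in distribution to $\mathcal N(0,1)$ as $\delta\to0$.
\item[(iv)] $\displaystyle\lim_{\delta\to0}\int_0^1 s^2\,\frac{\Prb(|X_s|\le\delta)^2}{\Prb(|X_1|\le\delta)^2}\,ds=\infty$.
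\end{itemize}
\end{theorem}

\begin{remark}
For a process with a resolvent density $u$, the classical criterion for triple points is local integrability of $u^3$ \cite{e87,fs89}. The same condition appears in the construction of renormalised self-intersection local times \cite{mr99}, which are the known non-Gaussian limits. We use none of these results, and assume no densities.
\end{remark}

\begin{remark}
Symmetry cannot simply be dropped. A Poisson process plus a unit drift has no triple points, but for $\delta\le1$ the variable $V(t,\delta)-1-t/\delta$ is Poisson with mean $t$.
\end{remark}

The size of the fluctuations, and their distance from normality, are described by three integrals.

\begin{definition}
Let $p_\delta(s):=\E[\exp(-|X_s|^2/\delta^2)]$, and
\[
U(t,\delta):=\int_0^tp_\delta(s)\,ds,\quad A(t,\delta):=\int_0^ts\,p_\delta(s)\,ds,\quad \Theta(t,\delta):=\int_0^ts^2p_\delta(s)^2\,ds,
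\]
\[
b(t,\delta)^2:=\frac{t\,\Theta(t,\delta)}{U(t,\delta)^4},\qquad \eps(t,\delta):=\frac{A(t,\delta)^2}{t\,\Theta(t,\delta)}\in(0,1].
\]
\end{definition}

By \eqref{posdef} below, $p_\delta(s)\asymp\Prb(|X_s|\le\delta)$ with constants depending only on $d$, so either function may be used in the next result.

\begin{theorem}\label{quant}
For every symmetric L\'evy process in $\R^d$ and every $t>0$,
\begin{equation}\label{var}
\Var(V(t,\delta))\asymp b(t,\delta)^2\qquad\text{as }\delta\to0.
\end{equation}
Moreover, there is a constant $C$, depending only on $d$, such that for all $t,\delta>0$,
\begin{equation}\label{be}
\sup_{x\in\R}\left|\Prb\left(\frac{V(t,\delta)-\E[V(t,\delta)]}{\Var(V(t,\delta))^{1/2}}\le x\right)-\Prb(\mathcal N(0,1)\le x)\right|\le C\,\eps(t,\delta)^{1/6}.
\end{equation}
\end{theorem}

\subsection{The Minimal Covering Number, $N(t,\delta)$}

An optimal cover depends on the whole path, and to study it we need some regularity. Let $\psi^*(r):=\sup_{|\xi|\le r}\psi(\xi)$. We assume that for some $\alpha_0,c,C>0$,
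\begin{equation}\label{scal}
c\lambda^{\alpha_0}\psi^*(|\xi|)\le\psi(\lambda\xi)\le C\lambda^d\psi^*(|\xi|)\qquad\text{for all }\lambda\ge1,\ |\xi|\ge1 .
\end{equation}
The upper bound is automatic when $d\ge2$. The lower bound plays the role of the growth condition in \cite{b19}.

\begin{theorem}\label{nclt}
If a symmetric L\'evy process satisfies \eqref{scal} and almost surely has no triple points, then for every $t>0$, as $\delta\to0$,
\[
\frac{N(t,\delta)-\E[N(t,\delta)]}{\Var(N(t,\delta))^{1/2}}\overset{d}\to\mathcal N(0,1).
\]
\end{theorem}

\begin{remark}
This includes Brownian motion in every dimension $d\ge3$, and all non-degenerate symmetric $\alpha$-stable processes with $\alpha\le2d/3$. We do not prove a converse for $N(t,\delta)$.
\end{remark}

\section{Proof of Theorems \ref{clt} and \ref{quant}}\label{proofV}

\subsection{Basic Estimates}

Replacing $X$ by $(X_{ts}/\delta)_{s\ge0}$ reduces $V,N,b,\eps$ at $(t,\delta)$ to their values at $(1,1)$. We therefore take $\delta=1$ and omit it from the notation, and $U,A,\Theta,b,\eps$ denote the values at $t=1$. Unless stated otherwise, constants $c,C$ do not depend on the process. Put
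\[
S^R_t:=X[0,t]+RK,\quad S_t:=S_t^1,\quad h_t(z):=\Prb(z\in S_t),\quad m(t):=\E[V(t)],
\]
\[
\sigma(t)^2:=\Var(V(t)),\qquad J(t):=\frac{A(t)}{U(t)^2},\qquad B(u):=\int_0^1(r\wedge u)\,p(r)\,dr .
\]
Note that $J:=J(1)=\sqrt\eps\,b$. We write $P_s$ for the semigroup of $X$, and $\ip\cdot\cdot$, $\|\cdot\|$ for the inner product and norm of $L^2(\R^d)$. By symmetry, the past and the future of the path, seen from its position at a fixed time, are independent pieces of copies of $X$.

We have $p(s)=\int e^{-s\psi}d\nu$ for a centred Gaussian law $\nu$, so $p$ is decreasing and log-convex. In particular $sp(s)\le U(s)$. The L\'evy--Khintchine formula gives
\begin{equation}\label{par}
2\psi(\xi)+2\psi(\eta)-\psi(\xi+\eta)-\psi(\xi-\eta)=2\int(1-\cos\xi\cdot x)(1-\cos\eta\cdot x)\,\Pi(dx)\ge0 .
\end{equation}
Suppose a random vector $Y$ has a non-negative characteristic function. Then $\E[f(Y-x)]\le\E[f(Y)]$ for every real continuous positive definite $f$. Taking for $f$ a product of tent functions, and covering space by small cubes, we get for each fixed $R>0$
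\begin{equation}\label{posdef}
\sup_x\Prb(|Y-x|\le R)\asymp\Prb(|Y|\le R)\asymp\E[e^{-R|Y|^2}]\asymp\E[e^{-|Y|^2}].
\end{equation}

The following lemma is a version of the usual hitting and moment estimates for sausages; compare \cite{lg88,css}.

\begin{lemma}\label{basic}
Fix $R\ge1$. There are even functions $H_t$, with $\Prb(z\in S_t^R)\le H_t(z)$, for which the following hold with constants depending on $d$ and $R$.
\begin{itemize}
\item[(a)] $\int_DH_t\le CU(t)^{-1}\int_0^t\min\{1,|D|\,p(r)\}\,dr$ for Borel sets $D$.
\item[(b)] $\sup_x\ip{H_u(\cdot-x)}{H_t}\le CU(u)^{-1}U(t)^{-1}\int_0^t(r\wedge u)p(r)\,dr$ for $u\le t$.
\item[(c)] $\E[\ip{\one_{S^R_t}}{f}^n]\le n!\,\sup_x\ip{H_t(\cdot-x)}{f}^n$ for $f\ge0$ and $n\ge1$.
\item[(d)] $m(t)\ge ct/U(t)$ and $\E[|S_t^R|^4]^{1/4}\le Ct/U(t)$. If $\tilde S^R_t$ is an independent copy of $S_t^R$, then $\E[|S^R_t\cap\tilde S^R_t|^4]^{1/4}\le CJ(t)$.
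\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{basic}]
Let $H_t(z):=CU(t)^{-1}\int_0^{2t}\E[e^{-|X_r-z|^2}]\,dr$. If $X$ hits $z+3RK$ at a time $T\le t$, then by \eqref{posdef} the conditional mean of $\int_T^{T+t}e^{-|X_r-z|^2}dr$ is at least $cU(t)$. So $\Prb(z\in S_t^{3R})\le H_t(z)$ if $C$ is large. Part (a) is now immediate. The left side of (b) is at most $CU(u)^{-1}U(t)^{-1}\int_0^{2u}\int_0^{2t}p(r+r')\,dr\,dr'$, and (b) follows because $p$ is decreasing.

The strong Markov property at successive hitting times gives
\[
\Prb(z_1,\dots,z_n\in S_t^R)\le\sum_\pi\prod_{i=1}^nH_t(z_{\pi(i)}-z_{\pi(i-1)}),\qquad z_{\pi(0)}:=0,
\]
the sum being over permutations. Integration proves (c), and the case $f=1$ bounds $\E[|S_t^R|^4]$. Squaring before integrating gives $\E[|S^R_t\cap\tilde S^R_t|^n]\le(n!)^2\|H_t\|^{2n}$, and $\|H_t\|^2\le CJ(t)$ by (b).

Finally, $g(z):=\int_0^t\one_K(z-X_r)\,dr$ vanishes off $S_t$, has integral $t$, and satisfies $\E\|g\|^2\le CtU(t)$. The Cauchy--Schwarz inequality gives $t^2\le m(t)\,\E\|g\|^2$.
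\end{proof}

Define $s_0$ by $U(s_0)=U/2$. The Cauchy--Schwarz inequality gives $U/2=\int_{s_0}^1p\le(\Theta/s_0)^{1/2}$ and $A(s)\le(s\Theta)^{1/2}$. Also $\Theta\le UA$ and $A\ge s_0U/2$. Therefore
\begin{equation}\label{s0}
s_0/U\le2\sqrt{s_0}\,b,\qquad s_0\le2\eps,\qquad J(s)\le4\sqrt s\,b\quad\text{for }s_0\le s\le1.
\end{equation}

\subsection{A Sufficient Condition for the Central Limit Theorem}

For a bounded set $\Gamma$, let $F(\Gamma)$ be either $|\Gamma+K|$ or the covering number $N(\Gamma)$. In both cases,
\begin{equation}\label{defect}
0\le\Delta(\Gamma,\Gamma'):=F(\Gamma)+F(\Gamma')-F(\Gamma\cup\Gamma')\le2^d\,|(\Gamma+3K)\cap(\Gamma'+3K)|.
\end{equation}
For $N$, this is because $\Delta$ is at most the number of cubes, in an optimal cover of the union, which meet both sets. Such cubes lie in $(\Gamma+3K)\cap(\Gamma'+3K)$, and by optimality no point lies in more than $2^d$ of them. The case $\Gamma'=\Gamma$ gives $F(\Gamma)\le2^d|\Gamma+3K|$.

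The next lemma reduces the CLT to a lower bound on the variance. Its proof uses the dyadic splitting of the path employed by Le Gall \cite{lg88}.

\begin{lemma}\label{suff}
Suppose that $\Var(F(X[0,1]))\ge\kappa b^2$ for some $\kappa>0$. Then the Kolmogorov distance between $F(X[0,1])$, centred and divided by its standard deviation, and $\mathcal N(0,1)$ is at most $C\eps^{1/6}$, where $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{suff}]
We may assume that $\eps$ is small. Choose $n$ with $s_0\le2^{-n}<2s_0$. Let $\sigma_j$ and $a_j$ be the $L^2$ and $L^4$ norms of $F(X[0,2^{-j}])$ minus its mean. Split the time interval in half. By \eqref{defect}, Lemma \ref{basic}(d) and \eqref{s0}, for $j<n$,
\[
|\sigma_j-\sqrt2\,\sigma_{j+1}|\le C2^{-j/2}b,\qquad a_j\le(2a_{j+1}^4+6\sigma_{j+1}^4)^{1/4}+C2^{-j/2}b,
\]
and $a_n\le C2^{-n/2}b$. The first inequality gives $\sigma_j\le C(1+j)2^{-j/2}\sigma_0$. The second then gives $a_j\le2^{1/4}a_{j+1}+C(1+j)2^{-j/2}\sigma_0$. Iterating, $a_j\le C(1+j)2^{-j/2}\sigma_0$ for all $j\le n$.

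Take $k=2^j\asymp\eps^{-2/5}$. Then $j\le n$, because $s_0\le2\eps$. After $j$ rounds of splitting, $F(X[0,1])$ is a sum of $k$ iid copies of $F(X[0,1/k])$, minus a remainder. Round $i$ adds to the remainder $2^{i-1}$ independent terms. Each is dominated by a constant times the intersection volume of two independent copies of $S_1^3$, and so has $L^2$ norm at most $CJ$. The remainder thus has standard deviation at most $C\sqrt k\,J\le C\sqrt{k\eps}\,\sigma_0$.

Apply the Berry--Esseen theorem to the sum, and Chebyshev's inequality to the remainder. The Kolmogorov distance is at most $C(1+j)^3k^{-1/2}+C(k\eps)^{1/3}\le C\eps^{1/6}$.
\end{proof}

\subsection{Proof of Theorems \ref{clt} and \ref{quant}}

We need three lemmas, which are proved in Section \ref{lemmas}. The first is the main estimate.

\begin{lemma}\label{varlem}
For every symmetric L\'evy process, $cb-CJ\le\sigma(1)\le Cb$.
\end{lemma}

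The second lets us confine the path to a set of small volume, while keeping control of its endpoint.

\begin{lemma}\label{conf}
Suppose that $p(s/2)\le5p(s)$ and $u\ge s$. Let $w:\R^d\to(0,1]$ be continuous and positive definite. Then there is a compact set $\Lambda$ with $|\Lambda+K|\le C/p(s)$ and
\[
\E\big[w(X_u);\,X[0,u]\subset\Lambda\big]\ge e^{-Cu/s}\,\E[w(X_u)].
\]
\end{lemma}

The third concerns a fixed process as $\delta$ varies.

\begin{lemma}\label{triple}
For $s\in(0,1]$, the ratio $p_\delta(s)/p_\delta(1)$ increases, as $\delta\downarrow0$, to a limit $\bar p(s)\in[1,\infty]$. If $\int_0^1s^2\bar p(s)^2ds=\infty$, then $\eps(1,\delta)\to0$ and almost surely $X$ has no triple points. Otherwise $X$ has triple points with positive probability.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{clt} and \ref{quant}]
If $\eps$ is small, then Lemma \ref{varlem} gives $\sigma(1)\asymp b$, and Lemma \ref{suff} gives \eqref{be}. Otherwise \eqref{be} is trivial. By Lemma \ref{triple}, monotone convergence and \eqref{posdef}, (i) and (iv) are equivalent. Since (i) is unaffected by linear time changes, it implies that $\eps(t,\delta)\to0$ for every $t$. So (i) implies (ii) and \eqref{var}. Clearly (ii) implies (iii).

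Suppose now that (i) fails. We must prove \eqref{var} and disprove (iii), and by a time change we may take $t=2$. Quantities written without $\delta$ refer to $X/\delta$. Constants may now depend on $X$, but not on $\delta$ or on the scale $s$ chosen below. By Lemma \ref{triple}, $\Theta\asymp p(1)^2$, so $b(2)\asymp b\asymp p(1)/U^2$. By Lemma \ref{varlem},
\[
Y_\delta:=\frac{V(2)-m(2)}{b}
\]
is bounded in $L^2$. It is enough to show that \emph{no limit law of $Y_\delta$ along a sequence $\delta\to0$ is normal or degenerate}. Indeed, this keeps $\Var(Y_\delta)$ away from zero, and it excludes (iii) by the convergence of types theorem.

If $X$ is compound Poisson, then $b$ has a positive limit and $V(2)$ converges to the number of points visited. This is a non-constant integer variable, as required. Otherwise $p_\delta(1)\to\Prb(X_1=0)=0$ by \cite[Theorem 27.4]{sato}. Since $\bar p(0+)\ge1/p_\delta(1)$ for every $\delta$, we then have $\bar p(0+)=\infty$.

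As $\bar p$ is decreasing and $\int_0^1s^2\bar p(s)^2ds<\infty$, we have $s^2\bar p(s)\to0$ as $s\to0$. Given $s_1\le1$, let $s$ maximise $s^2\bar p(s)$ over $\{2^{-j}s_1:j\ge0\}$, and call such an $s$ \emph{admissible}. Then $\bar p(s)\ge(s_1/s)^2\bar p(s_1)$ and $\bar p(s/2)\le4\bar p(s)$. In particular, Lemma \ref{conf} applies at $s$ for all small $\delta$.

\smallskip
\emph{Case 1: $\int_0^1\bar p<\infty$.} Then $U\asymp p(1)$ and $m(2)\asymp1/p(1)\asymp b$. So $Y_\delta$ is bounded below, and has no non-degenerate normal limit. Fix an admissible $s$ with $\bar p(s)$ large, and apply Lemma \ref{conf} with $u=2$ and $w=1$. For small $\delta$, with probability at least $e^{-C/s}$, we have $V(2)\le C/p(s)\le m(2)/2$, and so $Y_\delta\le-c$. Every limit law has mean zero, so none is degenerate.

\smallskip
\emph{Case 2: $\int_0^1\bar p=\infty$.} Then $U/p(1)\to\infty$, so $\sigma(1)\le Cb=o(m(1))$. There are arbitrarily small $s_1$ with $\bar p(s_1)\ge s_1^{-3/4}$, and hence arbitrarily small admissible $s$ with $\bar p(s)\ge s^{-3/4}$. Fix one, and let $G=\{X[0,1]\subset\Lambda\}$ be given by Lemma \ref{conf} with $u=1$ and $w=1$.

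The function $\beta(z):=\Prb(z\in S_1\mid G)$ vanishes off $\Lambda+K$. For small $\delta$ it satisfies $\int\beta\ge m(1)-\sigma(1)\Prb(G)^{-1/2}\ge c/U$. Hence
\[
\|\beta\|^2\ge c\,p(s)/U^2\ge c\,s^{-3/4}b,\qquad\text{whereas}\qquad\|h_1\|^2\le CJ\le Cb .
\]
Let $G^-$ and $G^+$ be the events that $G$ occurs for the past and for the future, seen from time $1$. Inclusion--exclusion for the two halves of the sausage gives
\[
\E[V(2)\mid G^-\cap G^+]-\E[V(2)\mid G^-]-\E[V(2)\mid G^+]+\E[V(2)]=-\|\beta-h_1\|^2 .
\]
If $s$ is small, it follows that one of the three conditioning events, say $G'$, satisfies $\E[|Y_\delta|\mid G']\ge cs^{-3/4}$. But $\Prb(G')\ge e^{-C/s}$, so for every $\lambda>0$,
\[
c\,s^{-3/4}\le\lambda+e^{C/s}\,\E[(|Y_\delta|-\lambda)_+].
\]
By uniform integrability, this inequality passes to any limit law. If that law were normal or degenerate, then the choice $\lambda=C's^{-1/2}$, with $C'$ large, would make the right side $O(s^{-1/2})$. This is impossible for small $s$.
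\end{proof}

\subsection{Proofs of Lemmas \ref{varlem}, \ref{conf}, \ref{triple}}\label{lemmas}

We start with Lemma \ref{conf}. Its first step is the truncation argument which relates heat kernel decay to Faber--Krahn inequalities; see \cite{g94}.

\begin{proof}[Proof of Lemma \ref{conf}]
Let $\mathcal E(f)=(2\pi)^{-d}\int\psi|\hat f|^2$ be the Dirichlet form of $X$. Let $k$ be the positive multiple of $e^{-2|x|^2}$ for which $k*k=e^{-|x|^2}$, and let $f=P_{s/2}k$. Then $\|f\|^2=p(s)$ and $\sup f\le Cp(s/2)\le Cp(s)$. By convexity of $p$, we have $\mathcal E(f)=-p'(s)\le10p(s)/s$.

Put $y=p(s)/(4\int k)$, $g=(f-y)_+$ and $\Lambda_0=\{f\ge y\}$. Since $g^2\ge f^2-2yf$ and $\mathcal E(g)\le\mathcal E(f)$,
\[
\|g\|^2\ge p(s)/2,\qquad\mathcal E(g)\le20\|g\|^2/s .
\]
With $\tilde k=\sup_{x\in K}k(\cdot-x)$, we have $P_{s/2}\tilde k\ge y$ on $\Lambda_0+K$. So $|\Lambda_0+K|\le y^{-1}\int\tilde k\le C/p(s)$.

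Let $g_\xi(x)=e^{i\xi\cdot x}g(x)$. As $|\hat g|$ is even, \eqref{par} gives $\mathcal E(g_\xi)\le\mathcal E(g)+\psi(\xi)\|g\|^2$. The semigroup of $X$ killed at rate $\lambda$ outside $\Lambda_0$ is self-adjoint, and its form at $g_\xi$ equals $\mathcal E(g_\xi)$. Jensen's inequality for the spectral measure of $g_\xi$ therefore gives
\[
\int g(x)\,\E\Big[g(x+X_u)\,e^{i\xi\cdot X_u}\,e^{-\lambda\int_0^u\one\{x+X_r\notin\Lambda_0\}dr}\Big]dx\ge\|g\|^2e^{-20u/s}e^{-u\psi(\xi)} .
\]
Integrate in $\xi$ against the positive measure whose Fourier transform is $w$, and let $\lambda\to\infty$. Since $\Lambda_0$ is closed and the paths are right-continuous,
\[
\sup g\int g(x)\,\E\big[w(X_u);\,x+X[0,u]\subset\Lambda_0\big]\,dx\ge\|g\|^2e^{-20u/s}\,\E[w(X_u)].
\]
As $\sup g\int g\le C\|g\|^2$ and $u\ge s$, some translate $\Lambda=\Lambda_0-x$ has the required property.
\end{proof}

We will twice use the following form of Hoeffding's decomposition. Let $F$ be a square integrable function of the path on $[0,t]$. For an interval $I$, let $\F_I$ be generated by the increments within $I$. If $I^-,I^+$ are the halves of $I$, put
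\[
v(I):=\Var(\E[F\mid\F_I]),\qquad\phi(I):=v(I)-v(I^-)-v(I^+).
\]
By independence, $v$ is superadditive, and $\phi(I)$ is the squared norm of the projection of $F$ onto $L^2_0(\F_{I^-})\otimes L^2_0(\F_{I^+})$, where $L^2_0$ denotes centred variables. Hence the sum of $\phi(I)$, over the intervals of a dyadic grid which lie in $[0,t]$, is at most $\Var(F)$.

Take $F=V(t)$, and suppose that $I$ is preceded by time $t_-$ and followed by time $t_+$. If $|I|=u$, then in terms of the path within $I$,
\begin{equation}\label{cond}
\E[F\mid\F_I]=\text{const}-\ip{h_{t_-}}{h_{t_+}(\cdot-X_u)}+\int_{S_u}(1-h_{t_-}(z))(1-h_{t_+}(z-X_u))\,dz .
\end{equation}
If $|I|=2u$, then inclusion--exclusion at the midpoint shows that the projection above is
\begin{equation}\label{proj}
-\ip{\beta^--\E\beta^-}{\beta^+-\E\beta^+},\qquad\beta^\pm:=\one_{S^\pm_u}+(1-\one_{S^\pm_u})\,h_{t_\pm}(\cdot-X^\pm_u).
\end{equation}
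Here $X^\pm$ are the future and the past seen from the midpoint, and $S^\pm$ are their sausages. So $\phi(I)=\operatorname{tr}(\Sigma^-\Sigma^+)$, where $\Sigma^\pm$ is the covariance operator of the $L^2(\R^d)$-valued variable $\beta^\pm$.

\begin{proof}[Proof of Lemma \ref{varlem}, upper bound]
The kernel $1/(r\vee s)$ defines a bounded operator on $L^2(0,\infty)$, by Hardy's inequality. Applying it to $rp(r)\one\{r\le1\}$ gives
\begin{equation}\label{hardy}
\int_0^\infty B(s)^2s^{-2}\,ds\le C\Theta .
\end{equation}
Let $h=h_t$ with $t\le1$. Since $h\le h_{r+t}\le h_r+P_rh$, Lemma \ref{basic}(b) gives
\begin{equation}\label{smooth}
\ip h{h-P_rh}\le\ip h{h_{r\wedge1}}\le CB(r)/U^2\qquad\text{for }r\ge s_0 .
\end{equation}
Take $F=V(1)$ and $s_0\le2^{-n}<2s_0$. Then $\sigma(1)^2$ is the sum of $\phi(I)$ over dyadic $I\subset[0,1]$ longer than $2^{-n}$, plus the sum of $v(I)$ over those of length $2^{-n}$.

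Let $|I|=2u>2^{-n}$. Each $\beta^\pm$ has the form $h(\cdot-X_u)+\gamma$, with $0\le\gamma\le\one_{S_u}$. Its covariance is at most twice the sum of the covariances of these two terms. The first covariance has trace $\ip h{h-P_{2u}h}$. The second has Hilbert--Schmidt norm at most $\E[|S_u\cap\tilde S_u|^2]^{1/2}\le CJ(u)$. So $\Sigma^\pm$ have Hilbert--Schmidt norm at most $CB(u)/U^2$, and $\phi(I)\le CB(u)^2/U^4$. By \eqref{hardy}, the sum of these terms is at most $Cb^2$.

Now let $|I|=u=2^{-n}$. By Lemma \ref{basic}(d) and \eqref{s0}, the last term of \eqref{cond} has second moment at most $Cub^2$. For $h=h_{t_\pm}$, let $\mu=(2\pi)^{-d}|\hat h|^2d\xi$, and
\[
\Psi_h(x):=\tfrac12\|h-h(\cdot-x)\|^2=\int(1-\cos\xi\cdot x)\,\mu(d\xi).
\]
As $h_{t_\pm}$ are even, $|\ip{h_{t_-}}{h_{t_+}-h_{t_+}(\cdot-x)}|\le\frac12(\Psi_{h_{t_-}}(x)+\Psi_{h_{t_+}}(x))$. By \eqref{smooth}, $\mu(\psi>1/r)\le CB(r)/U^2$ for $r\ge u$. So, using \eqref{hardy},
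\[
\E[\Psi_h(X_u)^2]\le2\iint\min\{1,u\psi(\xi),u\psi(\eta)\}\,\mu(d\xi)\mu(d\eta)=2u\int_u^\infty\mu(\psi>1/r)^2\,\frac{dr}{r^2}\le Cub^2 .
\]
Thus $v(I)\le Cub^2$ for each of the $1/u$ intervals, and $\sigma(1)\le Cb$.
\end{proof}

For the lower bound, we first select the scales which carry $\Theta$. Put $\theta(s):=s^{3/2}p(s)$ for $s\in\{1,\frac12,\frac14,\dots\}$, and $[r:s]:=\max(r/s,s/r)$. Call $s$ \emph{good} if $\theta(r)\le[r:s]^{1/4}\theta(s)$ for all $r$ in this set. For each $r$, a maximiser $s$ of $\theta(s)[r:s]^{-1/4}$ exists, is good, and satisfies $\theta(r)\le\theta(s)[r:s]^{-1/4}$. Summing geometric series,
\begin{equation}\label{goodsum}
\Theta\le C\sum_r\theta(r)^2\le C\sum_{s\text{ good}}\theta(s)^2 .
\end{equation}
If $s$ is good, then $p(s/2)\le4p(s)$, and
\begin{equation}\label{good1}
p(r)\le Cp(s)\max\{(s/r)^{5/4},(s/r)^{7/4}\}\qquad\text{for }0<r\le1 .
\end{equation}
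Consequently, for $M\ge1$,
\begin{equation}\label{good2}
U\le CU(s),\qquad B(Ms)\le CM^{3/4}s^2p(s),\qquad\int_0^1\min\{1,p(r)/p(s)\}\,dr\le Cs .
\end{equation}
We also note that at every scale,
\begin{equation}\label{crude}
\theta(s)^2\le sU^2\qquad\text{and}\qquad\theta(s)^2\le4A^2/s .
\end{equation}

\begin{proof}[Proof of Lemma \ref{varlem}, lower bound]
\emph{Step 1: exponential horizons.} We randomise $t_\pm$ so that the past and the future have the same law. Put
\[
\bar\sigma^2:=\int_0^\infty e^{-t}\sigma(t)^2\,dt,\qquad h:=\int_0^\infty e^{-t}h_t\,dt .
\]
Since $h\le\sum_{n\ge1}e^{1-n}H_n$, the bounds of Lemma \ref{basic}(a) and (b) for $H_1$ also hold for $h$. Splitting $[0,1]$ at $t$ shows that $\sigma(t)\le\sigma(1)+CJ$ for $t\le1$. For $t>1$, split $[0,t]$ into $n=\lceil t\rceil$ pieces and use $J(n)\le n^2J$, to get $\sigma(t)\le n\sigma(1)+Cn^3J$. Hence $\bar\sigma\le C(\sigma(1)+J)$, and it suffices to prove that
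\begin{equation}\label{goal}
b^2\le C(\bar\sigma^2+J^2).
\end{equation}

For $u\le1$, with $\Psi=\Psi_h$, let
\[
Y_u:=\Psi(X_u)+\int_{S_u}(1-h(z))(1-h(z-X_u))\,dz,\qquad\beta_u:=\one_{S_u}+(1-\one_{S_u})h(\cdot-X_u),
\]
and let $\Sigma_u$ be the covariance operator of $\beta_u$. We claim that
\begin{equation}\label{two}
\Var(Y_u)\le Cu\,\bar\sigma^2,\qquad\sum_{u\in\{1,\frac12,\dots\}}u^{-1}\operatorname{tr}(\Sigma_u^2)\le C\bar\sigma^2 .
\end{equation}
Indeed, for $F=V(t)$, averaging over shifts of the grid gives
\[
\frac1u\int v(I)\,dt_-\le\sigma(t)^2\quad(|I|=u),\qquad\sum_u\frac1{2u}\int\phi(I)\,dt_-\le\sigma(t)^2\quad(|I|=2u),
\]
where the integrals are over the positions of $I$ in $[0,t]$. Multiply by $e^{-t}=e^{-|I|}e^{-t_-}e^{-t_+}$ and integrate over $t$. Then use Jensen's inequality to move the averages over $t_\pm$ inside \eqref{cond} and \eqref{proj}, which are affine in each of $h_{t_-}$ and $h_{t_+}$. This proves \eqref{two}.

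\smallskip
\emph{Step 2: confinement at a good scale.} Let $M$ be a large power of $2$, let $s\le1/M$ be good, and put $u=Ms$. In this step, constants do not depend on $M$. We have $m(u)\ge cMs/U$. By Lemma \ref{basic}(b) and \eqref{good2},
\[
\ip h{h_u}\le a:=CM^{3/4}s/U .
\]
Since $h-P_uh\le h_u$, we get $\E[\Psi(X_u)]=\ip h{h-P_uh}\le a$. By time reversal, $\E\ip{\one_{S_u}}{h(\cdot-X_u)}=\ip{h_u}h$, so $\E[Y_u]\ge m(u)-2a$.

The function $w=e^{-M\Psi/a}$ is positive definite, because $\|h\|^2-\Psi$ is. Also $\E[w(X_u)]\ge e^{-M}$. Lemma \ref{conf} gives a set $\Lambda$ with $\E[w(X_u);X[0,u]\subset\Lambda]\ge e^{-C_1M}$. So the event
\[
G:=\{X[0,u]\subset\Lambda,\ \Psi(X_u)\le(C_1+1)a\}
\]
has probability at least $\frac12e^{-C_1M}$. Put $D=\Lambda+K$, so that $|D|\le C/p(s)$. By Lemma \ref{basic}(a) and \eqref{good2}, $\E\ip{\beta_u}{\one_D}\le e\int_Dh\le Cs/U$. We can therefore fix $M$, depending only on $d$, so that
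\[
(C_1+3)a\le m(u)/4\qquad\text{and}\qquad\E\ip{\beta_u}{\one_D}\le m(u)/4 .
\]

\smallskip
\emph{Step 3: a dichotomy.} One of the events $G\cap\{V(u)\le m(u)/2\}$ and $G\cap\{V(u)>m(u)/2\}$ has probability at least $\frac14e^{-C_1M}$. We say accordingly that $s$ is of the first or of the second kind.

On the first event, $Y_u\le\E[Y_u]-m(u)/4$. So if $s$ is of the first kind, \eqref{two} gives $\bar\sigma^2\ge cs/U^2$. Apply this to the largest such $s$. By \eqref{crude}, the sum of $\theta(s)^2/U^4$ over all scales of the first kind is at most $C\bar\sigma^2$.

On the second event, $\ip{\beta_u}{\one_D}\ge V(u)$ exceeds its mean by at least $m(u)/4$. So if $s$ is of the second kind,
\[
\operatorname{tr}(\Sigma_u^2)^{1/2}\ge\frac{\Var\ip{\beta_u}{\one_D}}{|D|}\ge\frac{c\,s^2p(s)}{U^2}.
\]
That is, $u^{-1}\operatorname{tr}(\Sigma_u^2)\ge c\,\theta(s)^2/U^4$. By \eqref{two}, the sum of $\theta(s)^2/U^4$ over these scales is also at most $C\bar\sigma^2$.

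By \eqref{crude}, the scales $s>1/M$ contribute at most $CJ^2$. Now \eqref{goodsum} gives \eqref{goal}.
\end{proof}

In the last proof of this section, monotonicity comes from Ginibre's method of duplicate variables \cite{gin}. The test for triple points is obtained by the second moment and maximal inequality arguments of \cite{kx02}.

\begin{proof}[Proof of Lemma \ref{triple}]
\emph{Step 1: monotonicity.} Up to a factor independent of $s$, $p_\delta(s)$ equals $\mathcal Z(s,y)=\int e^{-s\psi(\xi)-y|\xi|^2}d\xi$ with $y=\delta^2/4$. So it suffices to show that $\partial_s\partial_y\log\mathcal Z\ge0$. This derivative is the covariance of $\psi(\xi)$ and $|\xi|^2$ under the normalised integrand. Write the covariance using two independent copies, and substitute $\xi+\eta$ and $\xi-\eta$ for them. By \eqref{par}, it is a positive multiple of $\iint f(\xi)f(\eta)k(\xi,\eta)\,d\xi\,d\eta$, where $f(\xi)=e^{-2s\psi(\xi)-2y|\xi|^2}$ and
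\begin{multline*}
k(\xi,\eta)=(\xi\cdot\eta)\Big(\xi\cdot Q\eta+\int\sin(\xi\cdot x)\sin(\eta\cdot x)\,\Pi(dx)\Big)\\
\times\exp\Big(2s\int(1-\cos\xi\cdot x)(1-\cos\eta\cdot x)\,\Pi(dx)\Big).
\end{multline*}
Products and exponentials of positive semidefinite kernels are positive semidefinite. So the integral, which converges absolutely, is non-negative.

\smallskip
\emph{Step 2: three independent paths.} From here on, we again work with $X/\delta$ and omit $\delta$. Let $X^1,X^2,X^3$ be independent copies of the process. For $\mathbf r=(r_1,r_2,r_3)$, put
\[
Z(\mathbf r):=(X^1_{r_1}-X^2_{r_2},\,X^3_{r_3}-X^2_{r_2}),
\]
\[
q(\mathbf r):=\E[e^{-|Z(\mathbf r)|^2}]=\iint e^{-r_1\psi(\xi)-r_3\psi(\eta)-r_2\psi(\xi+\eta)}\,\nu(d\xi)\nu(d\eta).
\]
Averaging over the sign of $\eta$ and using \eqref{par} gives $q(\mathbf r)\ge p(r_1+r_2)p(r_3+r_2)$. Replacing the smallest $r_i$ by zero gives $q(\mathbf r)\le p(r')p(r'')$, where $r',r''$ are the other two coordinates. By the Cauchy--Schwarz and Hardy inequalities, $\int_0^tp(r)A(r)\,dr\le2\Theta(t)$. Hence
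\begin{equation}\label{theta}
\int_{[0,1]^3}q\asymp\int_{[0,2]^3}q\asymp\Theta .
\end{equation}

Let $\mathcal O$ be the open $1$-neighbourhood of $Z([0,1]^3)$ in $\R^{2d}$, and let $W_z=\int_{[0,2]^3}e^{-|Z(\mathbf r)-z|^2}d\mathbf r$. By \eqref{posdef} and \eqref{theta}, $\int\E[W_z^2]\,dz\le C\Theta$. If $\mathbf r\in[0,1]^3$ and $|Z(\mathbf r)-z|<1$, then the conditional mean of $W_z$, given the three paths up to times $r_1,r_2,r_3$, is at least $c\Theta$. By Cairoli's inequality, which is Doob's inequality applied in each parameter, the supremum of these conditional means over rational $\mathbf r$ has second moment at most $64\,\E[W_z^2]$. Therefore
\begin{equation}\label{vol}
\E[|\mathcal O|]\le C\Theta^{-2}\int\E[W_z^2]\,dz\le C/\Theta .
\end{equation}

\smallskip
\emph{Step 3: the divergent case.} Suppose that $\int_0^1s^2\bar p(s)^2ds=\infty$, so that $\Theta/p(1)^2\to\infty$. We claim that
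\begin{equation}\label{small}
p(r)^2/\Theta\to0\qquad\text{for every }r\in(0,1).
\end{equation}
This is clear if $\bar p(r)<\infty$. Otherwise, log-convexity gives $p(r/2)/p(r)\ge(p(r)/p(1))^{r/2}\to\infty$, and we use $\Theta\ge\frac13(r/2)^3p(r/2)^2$. Since $A\le(r\Theta)^{1/2}+p(r)$ for every $r$, \eqref{small} implies that $\eps\to0$.

A triple point lies in the closed images of three disjoint compact intervals $I_1<I_2<I_3$, with rational endpoints and length at most $1$. Fix such intervals, with gaps at least $r\in(0,1)$, and condition on the increments within them. These are pieces of independent copies $X^1,X^2,X^3$. Let $Y_1,Y_2$ be the increments across the two gaps. The closed images meet only if $(Y_1,-Y_2)$ lies in a given translate of the closure of $Z([0,1]^3)$. By \eqref{posdef}, $(Y_1,-Y_2)$ lies in any unit ball with probability at most $Cp(r)^2$. So the images meet with probability at most $Cp(r)^2\,\E[|\mathcal O|]$. This tends to zero by \eqref{vol} and \eqref{small}, while the event does not depend on $\delta$.

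\smallskip
\emph{Step 4: the convergent case.} Now $\Theta\le Cp(1)^2$, where constants may depend on $X$. By log-convexity, $p(3)\ge\bar p(1/2)^{-4}p(1)$. Let $W$ be the Lebesgue measure of the set of $(t_1,t_2,t_3)\in[0,1]\times[2,3]\times[4,5]$ with $|X_{t_2}-X_{t_1}|\le1$ and $|X_{t_3}-X_{t_2}|\le1$. Then $\E[W]\ge cp(3)^2\ge cp(1)^2$.

If two triples $(t_i)$ and $(t_i')$ both lie in this set, then the three independent increments $X_{t_i'}-X_{t_i}$ are within distance $4$ of each other. Given the increments within the three intervals, $(t_i)$ lies in the set with probability at most $Cp(1)^2$. So $\E[W^2]\le Cp(1)^2\Theta\le Cp(1)^4$ by \eqref{theta}. Hence $\Prb(W>0)\ge c$ for all $\delta$. Letting $\delta\to0$ and using compactness, the closed images of the three intervals meet with probability at least $c$.
\end{proof}

\section{Proof of Theorem \ref{nclt}}\label{proofN}

We may take $t=1$. By Lemmas \ref{suff} and \ref{triple}, it is enough to show that under \eqref{scal}, for all small $\delta$,
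\begin{equation}\label{ngoal}
b^2\le C\big(\Var(N(1,\delta))+J^2\big).
\end{equation}
In this section constants may depend on $X$ but not on $\delta$, and $\Delta$ and $\phi$ refer to the covering number. The formula \eqref{proj} is no longer available. Instead we test $N$ against changes of the path which preserve the law of its endpoints.

For $u\le1$, let $\rho(u)$ be the largest solution in $(0,1]$ of $u\psi^*(1/\rho)=\psi^*(1)$, and put $X^{(u)}_s=X_{us}/\rho(u)$.

\begin{lemma}\label{support}
Uniformly in $u\le1$, the density of $X^{(u)}_1$ is bounded above, and is bounded away from zero on $\{|x|\le2\}$. For every $\eta>0$ and every continuous path $f$ with $f(0)=0$,
\[
\inf_{u\le1}\Prb\Big(\sup_{s\le1}|X^{(u)}_s-f(s)|<\eta\Big)>0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{support}]
By \eqref{scal}, the exponent of $X^{(u)}$ is at least $c|\xi|^{\alpha_0}$ for $|\xi|\ge1$, and at most $C(|\xi|\vee\rho(u))^{\alpha_0}$ for $|\xi|\le1$. So every sequence of these processes has a subsequence converging in law, in Skorokhod space, to a symmetric L\'evy process $Y$ whose exponent has the same lower bound. By Fourier inversion, the densities converge uniformly. The tube around $f$ is an open set of paths. It therefore suffices to prove positivity for each such $Y$.

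The exponent of $Y$ is unbounded on every line through the origin. So, for each $\eta'>0$, its Gaussian directions and the support of its L\'evy measure in $\{|x|<\eta'\}$ together span $\R^d$. This support is symmetric. Hence $f$ can be uniformly approximated by a continuous path in the Gaussian directions, plus a step function with small jumps in the support. Choose a sufficiently small cut-off for the jumps of $Y$. With positive probability, the Gaussian part stays near the continuous path, the large jumps stay near the step function, and the martingale of small jumps stays near zero. This proves the claim for tubes. It also shows that the continuous density of $Y_{1/2}$ is positive on a dense open set, so that the density of $Y_1$ is positive everywhere.
\end{proof}

Fix $\eta$ with $(1+\eta)^d=4/3$. For an integer $\ell$, let
\[
D_\ell(\Gamma):=\{z:\ z+\ell\overline K\subset\Gamma+\eta K\}
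\]
be the set of centres of the cubes of side $\ell$ which $\Gamma$ fills densely.

\begin{lemma}\label{save}
There is an $\ell_0$ such that, for $\ell\ge\ell_0$, we have $\Delta(\Gamma,\Gamma')\ge c\,|D_\ell(\Gamma)\cap D_\ell(\Gamma')|$. If this intersection is non-empty, then also $\Delta(\Gamma,\Gamma')\ge\ell^d/4$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{save}]
Take optimal covers of $\Gamma$ and $\Gamma'$, and let $z$ lie in the intersection. Comparing volumes, each cover has at least $\frac34\ell^d$ cubes which meet $z+(\ell+1)K$. All these cubes lie in $z+(\ell+3)K$, so they can be replaced by $(\ell+3)^d$ cubes. For large $\ell$ this saves at least $\ell^d/4$. Do this at every point of a maximal subset of the intersection which is $(\ell+3)$-separated in the supremum norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nclt}]
We work with $X/\delta$, whose spatial scale at time $u$ is $r(u):=\rho(u)/\delta$. Let $\tau$ be the smallest power of $2$ with $r(\tau)\ge1$, and take $\delta$ so small that $\tau\le1/4$. By \eqref{scal}, $r(\tau)\le C$. Lemma \ref{support} gives $p(u)\asymp r(u)^{-d}$ for $\tau\le u\le1$. The upper bound in \eqref{scal} then gives $s'p(s')\ge c\,sp(s)$ for $\tau\le s'\le s\le1$. So
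\begin{equation}\label{log}
U\ge c\tau,\qquad U\ge c\,sp(s)\log(s/\tau)\quad\text{for }\tau\le s\le1 .
\end{equation}
By Lemma \ref{support}, there is a constant $C$ such that, for each $\ell$, the probability of
\[
G_\ell:=\{\ell\overline K\subset X[0,\tau]+\eta K,\ \ X[0,\tau]\subset C\ell K,\ \ |X_\tau|\le r(\tau)\}
\]
is bounded away from zero uniformly in $\delta$.

\smallskip
\emph{Step 1: a test function.} Let $I\subset[0,1]$ be dyadic with $|I|=4u$. Let $E_0=\{|X_u|\le r(u)\}$, and let $E_1\subset E_0$ be an event of positive probability determined by the path up to time $u$. Define laws $Q_0,Q_1$ on paths of duration $2u$ as follows. Under $Q_i$, the first half is conditioned on $E_i$. The second half is a bridge to an independent point, uniform on $\{|x|\le r(u)\}$. By Lemma \ref{support}, the conditional law of the second half has density at most $C$ with respect to $\Prb$. Hence $dQ_i/d\Prb\le C/\Prb(E_i)$. Also $\Prb(E_0)\ge c$.

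Let $X^\pm$ be the two halves of the path in $I$, seen from the midpoint. Let $\Gamma^\pm$ be their ranges, $x^\pm$ their endpoints, and $\Gamma$ the range outside $I$. Then
\[
N(1,\delta)=N(\Gamma)+N(\Gamma^-)+N(\Gamma^+)-\Delta(\Gamma^-,\Gamma^+)-\Delta(\Gamma,\Gamma^-\cup\Gamma^+).
\]
Put $\chi=d(Q_1-Q_0)/d\Prb$. It has conditional mean zero given the endpoint, and $\Gamma$ depends on $X^\pm$ only through $x^\pm$. So $\chi(X^-)\chi(X^+)$ is orthogonal to the first three terms.

Write $\E_{ij}$ for expectation when $X^-$ has law $Q_i$ and $X^+$ has law $Q_j$. With $H_1$ as in Lemma \ref{basic} for $R=3$, put
\[
W:=\int_{(\Gamma^-\cup\Gamma^+)+3K}\min\{1,\,H_1(z-x^-)+H_1(z)+H_1(z-x^+)\}\,dz .
\]
By \eqref{defect} and $dQ_0/d\Prb\le C$, the means of both $\Delta$ terms under $\E_{10}$ and $\E_{01}$ are at most $C\E_{10}[W]$. Since $\Delta\ge0$,
\[
-\E[N(1,\delta)\chi(X^-)\chi(X^+)]\ge\E_{11}[\Delta(\Gamma^-,\Gamma^+)]-C\E_{10}[W].
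\]
The test function lies in $L^2_0(\F_{I^-})\otimes L^2_0(\F_{I^+})$, and has norm at most $C/\Prb(E_1)$. Hence
\begin{equation}\label{test}
\phi(I)^{1/2}\ge c\,\Prb(E_1)\big(\E_{11}[\Delta(\Gamma^-,\Gamma^+)]-C\E_{10}[W]\big).
\end{equation}

\smallskip
\emph{Step 2: good scales with $sp(s)\le\kappa U$.} We choose first a large power $M$ of $2$, and then a small $\kappa>0$. Let $s\le1/(4M)$ be good, with $sp(s)\le\kappa U$. By \eqref{good2}, $U\le Cs$, so $p(s)\le C\kappa$, and hence $s\ge\tau$. Take $u=Ms$ and $E_1=\{\sup_{t\le u}|X_t|\le r(s)\}$.

By Lemma \ref{support}, applied to finitely many linear paths, the process started in the ball of radius $r(s)/4$ is back in that ball at time $s$, without having left the ball of radius $r(s)$, with probability at least $c$. So $\Prb(E_1)\ge e^{-CM}$. By Lemma \ref{basic}(b), (c) and \eqref{good2}, $\E[\exp(cU^2W/B(4u))]\le2$. The density of $Q_1\otimes Q_0$ is at most $e^{CM}$, so Jensen's inequality gives
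\begin{equation}\label{noise}
\E_{10}[W]\le CM\,B(4u)/U^2\le CM^{7/4}s^2p(s)/U^2 .
\end{equation}

Let $D=D_{\ell_0}(X[0,u])\subset S_u$. Apply the strong Markov property at the hitting time of $z+K$, followed by the event $G_{\ell_0+1}$. This gives $\Prb(z\in D)\ge ch_{u/2}(z)$, so $\E[|D|]\ge cu/U$.

The set function $|D_{\ell_0}(\cdot)|$ is additive over two sets, up to an error bounded by the intersection volume of their $(\ell_0+1)K$-neighbourhoods. Splitting $[0,u]$ into $k$ equal pieces and using Lemma \ref{basic}(d), we get
\[
\Var(|D|)^{1/2}\le\frac{Cu}{\sqrt k\,U(u/k)}+CkJ(u).
\]
By \eqref{good2}, $J(u)\le C\kappa u/U$. By \eqref{good1}, $U-U(u/k)\le Ck\,sp(s)\le Ck\kappa U$. Taking $k$ large and then $\kappa$ small, depending on $M$, we obtain $\Var(|D|)\le\frac14\Prb(E_1)\E[|D|]^2$. Hence $\E[|D|\mid E_1]\ge cu/U$, with $c$ independent of $M$.

On $E_1$, the set $D$ lies in a fixed ball of volume at most $C/p(s)$. By Lemma \ref{save} and the Cauchy--Schwarz inequality,
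\[
\E_{11}[\Delta(\Gamma^-,\Gamma^+)]\ge c\int\Prb(z\in D\mid E_1)^2\,dz\ge cM^2s^2p(s)/U^2 .
\]
For large $M$ this dominates \eqref{noise}, and \eqref{test} gives $\phi(I)\ge cs^4p(s)^2/U^4$. There are $1/(4Ms)$ intervals of this length. So the sum of $\theta(s)^2/U^4$ over the scales of this step is at most $C\Var(N(1,\delta))$.

\smallskip
\emph{Step 3: good scales with $sp(s)>\kappa U$.} By \eqref{log}, all such scales satisfy $s\le C\tau$. By \eqref{crude} and \eqref{log}, the sum of $\theta(s)^2/U^4$ over them is at most $C/\tau$. Suppose that there is at least one. Then \eqref{good1} gives $p(t)\le C(\tau/t)^{5/4}$ for all $t\le1$.

Use \eqref{test} with $u=\tau$ and $E_1=G_\ell$. By Lemma \ref{save}, $\E_{11}[\Delta(\Gamma^-,\Gamma^+)]\ge\ell^d/4$. Under $\E_{10}$, the quarter of the path which is conditioned on $G_\ell$ lies in a cube of volume $C\ell^d$. By Lemma \ref{basic}(a), it contributes to $W$ at most
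\[
\frac CU\int_0^1\min\{1,\ell^d(\tau/t)^{5/4}\}\,dt\le C\ell^{4d/5}.
\]
The other three quarters have laws with density at most $C$, so their mean contribution is at most $C\tau/U(\tau)\le C$. These constants do not depend on $\ell$. Fixing $\ell$ large, we get $\phi(I)\ge c$ for each of the $1/(4\tau)$ intervals. So $\Var(N(1,\delta))\ge c/\tau$.

By \eqref{crude}, the scales $s>1/(4M)$ contribute at most $CJ^2$. Now \eqref{goodsum} gives \eqref{ngoal}.
\end{proof}

\section{Extensions and Special Cases}\label{ext}

\subsection{Extensions: Large Times and Random Walks}

The arguments for $V$ apply unchanged when $K$ is any bounded, open, symmetric convex set, such as a ball. Since \eqref{be} is uniform, it also gives results as $t\to\infty$ with $\delta$ fixed.

\begin{corollary}\label{large}
If $X$ is symmetric and $\Prb(|X_t|\le1)=O(t^{-3/2})$, then $V(t,1)$ satisfies the CLT as $t\to\infty$, and
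\[
\Var(V(t,1))\asymp t\int_0^ts^2\,\Prb(|X_s|\le1)^2\,ds .
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{large}]
Here $U(t)\asymp1$ and $A(t)=O(\sqrt t)$, so $\eps(t)\to0$ if $\Theta(\infty)=\infty$. If $\Theta(\infty)<\infty$, then $A(t)\le A(T)+\sqrt t\,(\Theta(\infty)-\Theta(T))^{1/2}$ for every $T$, and again $\eps(t)\to0$. Now apply \eqref{be} and Lemma \ref{varlem}.
\end{proof}

For a continuous-time walk on $\mathbb Z^d$, $V(t,1)$ is the number of sites visited. So Corollary \ref{large} is a counterpart of the Gaussian results of \cite{jp71,lgr} for symmetric walks, with no assumption on dimension or domain of attraction.

\subsection{Special Cases: Exponents Tending to Infinity}

\begin{corollary}\label{fourier}
Suppose that $\psi(\xi)\to\infty$ as $|\xi|\to\infty$. Then the conditions of Theorem \ref{clt} hold if and only if
\[
\iint\frac{d\xi\,d\eta}{(1+\psi(\xi)+\psi(\eta))^3}=\infty .
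\]
In particular, they always hold when $d\ge3$. If $X$ is Brownian motion time-changed by an independent subordinator with unbounded Laplace exponent $\Phi$, then they hold if and only if $\int_1^\infty\lambda^{d-1}\Phi(\lambda)^{-3}d\lambda=\infty$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{fourier}]
The double integral is comparable to $\int_0^1s^2(\int e^{-s\psi})^2ds$. If $\int e^{-\psi}<\infty$, then $\bar p(s)=\int e^{-s\psi}/\int e^{-\psi}$, and Lemma \ref{triple} applies. Otherwise the double integral diverges. In that case, the laws proportional to $e^{-\psi(\xi)-\delta^2|\xi|^2/4}d\xi$ escape to infinity as $\delta\to0$. Since $p_\delta(s)/p_\delta(1)$ is the mean of $e^{(1-s)\psi}$ under these laws, $\bar p(s)=\infty$ for all $s<1$. The last two claims follow from $\psi(\xi)\le C(1+|\xi|^2)$ and $\psi(\xi)\asymp\Phi(|\xi|^2)$ respectively.
\end{proof}

\begin{remark}
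If $\psi(\xi)\asymp|\xi|^\alpha$ at infinity, then $p_\delta(s)\asymp\min\{1,\delta^ds^{-d/\alpha}\}$ for $s,\delta\le1$. Theorem \ref{quant} gives
\[
\Var(V(1,\delta))\asymp\begin{cases}\delta^{-\alpha},&\alpha<2d/3,\\ \delta^{-\alpha}\log(1/\delta),&\alpha=2d/3,\\ \delta^{2d-4\alpha},&2d/3<\alpha<d,\\ \delta^{-2d}\log(1/\delta)^{-4},&\alpha=d,\\ \delta^{-2},&\alpha>d=1,\end{cases}
\]
and the CLT holds exactly in the first two cases. At the threshold, the criterion detects logarithmic factors. For example, if $\psi(\xi)\asymp|\xi|^{4/3}(\log|\xi|)^\gamma$ at infinity in the plane, then the CLT for $V(t,\delta)$ holds if and only if $\gamma\le1/3$.
\end{remark}

\end{document}
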